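\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\qed}{\hfill\ensuremath{\square}}
\newcommand{\pf}{\noindent{\sl Proof}. \ }
\newcommand{\p}{\partial}
\newcommand{\Ge}{\epsilon}
\newcommand{\Ga}{\alpha}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Be}{{\bf e}}
\newcommand{\Bg}{{\bf g}}
\newcommand{\Bb}{{\bf b}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\title{Complete asymptotics and sharp rates for the stress concentration factor of nearly touching stiff inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The size of the stress between two stiff inclusions which are moved apart from contact by $\Ge$ is governed by one number, the stress concentration factor $\Ga_\Ge$. Kang, Lee and Yun proved that $\Ga_\Ge=\Ga_0+O(\Ge|\log\Ge|^{2m-1})$ for planar $C^{2,\gamma}$ inclusions with a convex contact of order $2m$. We show that $\Ga_\Ge$ is a $C^\infty$ function of $\Ge$ up to $\Ge=0$ for any two $C^1$ inclusions, in every dimension and for every contact set. This gives the optimal rate $O(\Ge)$ and an expansion to all orders, whose coefficients are computed in the touching geometry. We find the optimal Gevrey class of this function, which need not be analytic. For arbitrary planar Jordan domains we prove the rate $O(\sqrt\Ge)$ and show that it is attained.
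\end{abstract}

\noindent{\footnotesize{\bf AMS subject classifications.} 35J25, 35C20, 30C85}

\noindent{\footnotesize{\bf Key words.} perfect conductivity; anti-plane elasticity; stress concentration factor; asymptotic expansion; Gevrey class; harmonic measure}

\section{Introduction and statement of results}

When two stiff fibers of a composite almost touch, the matrix between them carries a very large stress. Its profile is fixed by the geometry, and the load enters the singular part only through a scalar factor. The subject of this paper is the dependence of that factor on the separation of the fibers.

Let $D_1^0,D_2^0$ be disjoint bounded domains in $\Rbb^n$, $n\ge2$, and let $\Be$ be a unit vector. Put $D_1=D_1^0$ and $D_2=D_2^\Ge=D_2^0+\Ge\Be$, and denote the closures by $K_1$ and $K_2=K_2^\Ge$. Our standing assumption is
\beq\label{sep}
K_1\cap K_2^\Ge=\emptyset\quad\mbox{for }0<\Ge\le\Ge_0 .
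\eeq
The contact set $\Sigma=K_1\cap K_2^0$ is arbitrary. We write $\Omega_\Ge=\Rbb^n\setminus(K_1\cup K_2^\Ge)$, and fix $R\ge2$ such that all the inclusions lie in the ball $B_{R/2}$. Given an entire harmonic function $h$, consider
\beq\label{gov}
\begin{cases}
\Delta u_\Ge=0&\mbox{in }\Omega_\Ge,\\
u_\Ge=\mbox{constant on }\p D_j,\quad \int_{\p D_j}\p_\nu u_\Ge\,ds=0,& j=1,2,\\
u_\Ge-h=O(|x|^{1-n})&\mbox{as }|x|\to\infty .
\end{cases}
\eeq
The normal $\nu$ points out of the inclusions, and on rough boundaries fluxes are understood in the weak sense. For $n=2$, $\nabla u_\Ge$ is the anti-plane shear stress. In any dimension it is the field around two perfect conductors. For strongly convex inclusions its generic size is $\Ge^{-1/2}$, $|\Ge\log\Ge|^{-1}$ and $\Ge^{-1}$ for $n=2$, $n=3$ and $n\ge4$, respectively \cite{AKL,Y,BLY}. See \cite{DY} for a recent survey.

The singular function $q_\Ge$ is harmonic in $\Omega_\Ge$, constant on each $\p D_j$, of order $|x|^{1-n}$ at infinity, and has flux $(-1)^j$ through $\p D_j$. As in \cite{KLimY,ACKLY,KLY}, write
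\beq\label{decom}
u_\Ge=\Ga_\Ge q_\Ge+r_\Ge ,
\eeq
where $r_\Ge$ takes the same value on both inclusions. The number $\Ga_\Ge$ is the {\it stress concentration factor}. It equals the flux of $r_\Ge$ through $\p D_1$. Let $u_0\in H^1_{\rm loc}(\Rbb^n)$ be the solution for the touching case: it is harmonic in $\Omega_0$, constant on $K_1\cup K_2^0$, and $u_0-h=O(|x|^{1-n})$. Set
\beq\label{a0}
\Ga_0=\int_{\p D_1^0\setminus\Sigma}\p_\nu u_0\,ds .
\eeq
If the boundaries are merely $C^1$, this flux is taken in the weak form \eqref{a0weak}.

To recall what is known, say that a planar configuration has a {\it convex contact of order $p>1$} if the following hold: $\Be=(1,0)$, $D_1^0\subset\{x<0\}$, $D_2^0\subset\{x>0\}$, $\Sigma=\{0\}$, and near the origin the domains are convex and bounded by graphs $x=x_j(y)$ with $|x_j(y)|\simeq|y|^p$. For $C^{2,\gamma}$ boundaries and $p=2m$, Kang, Lee and Yun \cite{KLY} proved
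\beq\label{old}
\Ga_\Ge=\Ga_0+O(\Ge|\log\Ge|^{2m-1}).
\eeq
To our knowledge this has remained the best rate for $\Ga_\Ge$ with inclusions of general shape. Finer information is available for disks and balls, where there are explicit solutions; see for example \cite{KLimY,Lek}.

Related factors in bounded domains were studied by Gorb and Novikov \cite{GN}, Li, Li and Yang \cite{LLY}, Li \cite{Li}, Miao and Zhao \cite{MZ}, and Dong, Yang and Zhu \cite{DYZ}, for contacts of a prescribed finite order. For instance, \cite{Li} obtains the rates $\sqrt\Ge$ for $n=2$ and $|\log\Ge|^{-1}$ for $n=3$ in the strongly convex case. The factor there is normalized by the potential of one inclusion and is not identical to $\Ga_\Ge$. Gradient bounds are known for $C^{1,\gamma}$ and partly flat inclusions \cite{CLX}, for more general contact sets \cite{SW}, and for corners \cite{KY}.

Apart from a Hardy inequality, the geometry enters our first theorem only through
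\beq\label{omega}
\omega(s)=\sup\big\{|\nu(P_1)+\nu(P_2)|:\ P_1\in\p D_1,\ P_2\in\p D_2^\Ge,\ |P_1-P_2|\le s,\ 0\le\Ge\le\Ge_0\big\},
\eeq
where $\sup\emptyset=0$.

\begin{thm}\label{main}
Let $n\ge2$, and suppose that $\p D_1^0$ and $\p D_2^0$ are $C^1$. Then $\Ge\mapsto\Ga_\Ge$ belongs to $C^\infty([0,\Ge_0])$. In particular, for every $N\ge0$,
\beq\label{expansion}
\Ga_\Ge=a_0+a_1\Ge+\dots+a_N\Ge^N+O(\Ge^{N+1}),\qquad a_0=\Ga_0 .
\eeq
If $\omega(s)\le Cs^\sigma$ for some $\sigma\in(0,1)$, then there is $C_1$ such that
\beq\label{gevrey}
|\p_\Ge^N\Ga_\Ge|\le C_1^{N+1}(N!)^{1+1/\sigma}\quad\mbox{for all }N\ge0,\ 0\le\Ge\le\Ge_0 .
\eeq
One may take $\sigma=\gamma/(1+\gamma)$ for $C^{1,\gamma}$ boundaries, $0<\gamma\le1$, and $\sigma=1-1/p$ for a convex contact of order $p$.
\end{thm}

The case $N=0$ removes the logarithm from \eqref{old}, together with the assumptions on the dimension, the convexity and the contact. Each $a_k$ is obtained by solving finitely many Dirichlet problems in $\Omega_0$; see Section \ref{sec:proof}. Under \eqref{gevrey}, stopping the expansion after about $c\Ge^{-\sigma}$ terms leaves an error $O(\exp(-c'\Ge^{-\sigma}))$.

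For the stress itself we have the following consequence. Let $d_j(x)={\rm dist}(x,K_j)$ and $\delta=d_1+d_2$, so that $\delta$ measures the local width of the gap.

\begin{cor}\label{cor}
Suppose that the boundaries are $C^{1,\gamma}$. For every $N\ge0$,
\beq\label{grad}
\Big|\nabla u_\Ge-\sum_{k=0}^Na_k\Ge^k\,\nabla q_\Ge\Big|\le C_N\Big(\frac{\Ge^{N+1}}{\delta}+\delta^N\Big)\quad\mbox{in }\Omega_\Ge\cap B_R .
\eeq
If moreover $\Sigma$ is finite, then
\beq\label{a1}
a_1=\int_{\p D_2^0}(\Be\cdot\nu)\,\p_\nu u_0\,\p_\nu v_0\,ds ,
\eeq
where $v_0$ is the bounded harmonic function in $\Omega_0$ which equals $0$ on $\p D_1^0\setminus\Sigma$, equals $1$ on $\p D_2^0\setminus\Sigma$, and has zero flux at infinity.
\end{cor}

If a hyperplane orthogonal to $\Be$ separates $D_1^0$ from $D_2^0$, then $\delta\ge\Ge$, and the right side of \eqref{grad} is $O(\delta^N)$. In particular $\nabla u_\Ge=\Ga_0\nabla q_\Ge+O(1)$ in all dimensions.

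In the plane we can drop the regularity of the boundaries altogether.

\begin{thm}\label{rough}
Let $n=2$, and let $D_1^0,D_2^0$ be any Jordan domains satisfying \eqref{sep}. Then
$$
|\Ga_\Ge-\Ga_{\Ge'}|\le C|\Ge-\Ge'|^{1/2}\quad\mbox{for }\Ge,\Ge'\in(0,\Ge_0],
$$
where $C$ depends only on $h$, $R$ and a lower bound for the diameters of the inclusions. Hence $\Ga_0:=\lim_{\Ge\to0}\Ga_\Ge$ exists, and $\Ga_\Ge=\Ga_0+O(\sqrt\Ge)$.
\end{thm}

The exponents in both theorems are optimal.

\begin{thm}\label{sharp}
Let $n=2$, $\Be=(1,0)$ and $h(x,y)=x$.
\begin{itemize}
\item[(i)] For two unit disks, $\Ga_\Ge=-2\pi-\frac\pi3\Ge+O(\Ge^2)$.
\item[(ii)] Let $p>1$ and $\sigma=1-1/p$. There are convex $C^1$ inclusions with a convex contact of order $p$ for which \eqref{gevrey} fails, on every interval $(0,\Ge_1)$, if $1+1/\sigma$ is replaced by any smaller number. Their boundaries are $C^{1,p-1}$ if $p\le2$, and $C^\infty$ if $p$ is an even integer. In particular, $\Ga_\Ge$ is not analytic at $\Ge=0$.
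\item[(iii)] For each $\theta\in(\pi,2\pi]$ there are Jordan domains touching at one point such that $|\Ga_\Ge-\Ga_0|\ge c\,\Ge^{\pi/\theta}$ for all small $\Ge$. They are Lipschitz if $\theta<2\pi$, and lie on opposite sides of $\{x=0\}$ if $\theta<5\pi/4$.
\end{itemize}
\end{thm}

Thus $C^1$ cannot be weakened to Lipschitz in Theorem \ref{main}, even for $N=0$. We do not treat rough inclusions for $n\ge3$, and we do not decide whether the formal series $\sum a_k\Ge^k$ in (ii) diverges.

The proof of \eqref{old} compares $r_\Ge$ with $u_0$. We differentiate in $\Ge$ instead, by the change of variables familiar from shape calculus \cite{HP}. Each derivative costs a factor $1/\delta$, which is compensated by the decay of $r_\Ge$ in the gap. This decay was found in \cite{KLY,LLBY}. We need it for the derivatives of $r_\Ge$ as well, and obtain it by Agmon's method of weighted energy estimates \cite{Ag}.

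Section \ref{sec:narrow} contains the weighted estimate. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{sec:proof}, Theorem \ref{rough} in Section \ref{sec:rough}, and Theorem \ref{sharp} in Section \ref{sec:sharp}.

\section{Weighted estimates in the narrow region}\label{sec:narrow}

In this section and the next the boundaries are $C^1$, constants are independent of $\Ge$, and $\|\cdot\|$ is the norm of $L^2(\Rbb^n)$. Solutions are extended to the inclusions by their constant boundary values. For $0\le\Ge\le\Ge_0$ let
$$
H_\Ge=\{f\in H^1_{\rm loc}(\Rbb^n):\ \nabla f\in L^2,\ f=0\mbox{ a.e. on }K_1\cup K_2^\Ge\}.
$$
This is a Hilbert space with norm $\|\nabla f\|$. The Poincar\'e inequality and the Hardy inequality for Lipschitz domains \cite[Section 1.4.4]{Gr}, applied to the exterior of one inclusion at a time, give
\beq\label{hardy}
\|f/d_j\|_{L^2(B_{2R}\setminus K_j)}\le C_H\|\nabla f\|,\qquad f\in H_\Ge,\ j=1,2 .
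\eeq
The constant is uniform because $K_2^\Ge$ is only translated. By cutting off where $\min(d_1,d_2)$ is small and using \eqref{hardy}, we see that functions vanishing near $K_1\cup K_2^\Ge$ are dense in $H_\Ge$.

Fix a smooth function $\vartheta$ which is $0$ on $B_R$ and $1$ outside $B_{2R}$, and put
$$
\ell(\phi)=\int\Delta(\vartheta h)\,\phi\,dx .
$$
The integrand is supported in $\overline{B_{2R}}\setminus B_R$, and $|\ell(\phi)|\le L\|\nabla\phi\|$ on $H_\Ge$ for a constant $L$. Let $f_\Ge\in H_\Ge$ solve
\beq\label{weak}
\int\nabla f_\Ge\cdot\nabla\phi=\ell(\phi)\quad\mbox{for all }\phi\in H_\Ge .
\eeq
Then $f_\Ge+\vartheta h$ is harmonic in $\Omega_\Ge$. A test function equal to $0$ on $B_{2R}$ and to $1$ near infinity shows that $f_\Ge$ has zero flux at infinity, so $f_\Ge={\rm const}+O(|x|^{1-n})$. Hence, up to an additive constant, $f_\Ge+\vartheta h$ is $r_\Ge$ if $\Ge>0$ and $u_0$ if $\Ge=0$.

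Let $\Ge>0$. By \eqref{decom}, the flux of $r_\Ge$ through $\p D_2$ is $-\Ga_\Ge$. Therefore
\beq\label{flux}
\Ga_\Ge=\int\nabla f_\Ge\cdot\nabla\chi
\eeq
for every Lipschitz function $\chi$ which vanishes on $K_1$ and outside $B_R$, and equals $1$ on $K_2$. We use $\chi_\Ge=\vartheta_0d_1/\delta$, where $\vartheta_0\in C_c^\infty(B_R)$ equals $1$ on $B_{R/2}$. It satisfies
\beq\label{chi}
|\nabla\chi_\Ge|\le M/\delta
\eeq
for a constant $M$. The same formula defines $\chi_0$ outside the null set $\Sigma$.

Let $v_\Ge$ minimize $\|\nabla v\|$ over $\chi_\Ge+H_\Ge$. Then $0\le v_\Ge\le1$, $v_\Ge$ has zero flux at infinity, and $\nabla v_\Ge$ is orthogonal to $\nabla\phi$ for all $\phi\in H_\Ge$. Moreover
\beq\label{qv}
\nabla q_\Ge=-\nabla v_\Ge/\|\nabla v_\Ge\|^2,\qquad\|\nabla v_\Ge\|\ge c>0,
\eeq
where the lower bound comes from the Poincar\'e inequality. Taking $\phi=v_\Ge-\chi_\Ge$ in \eqref{weak} and using Green's formula, we get
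\beq\label{recip}
\Ga_\Ge=-\ell(v_\Ge)=\Lambda(v_\Ge),\qquad\Lambda(w):=\int_{\p B_{2R}}(h\,\p_\nu w-w\,\p_\nu h)\,ds .
\eeq

The main result of this section is the following. For $0<\eta\le1$ put $\psi=\max(1,\eta/\delta)$.

\begin{prop}\label{weighted}
Let $\Ge>0$ and $k\ge0$, and suppose that $k\,\omega(\eta)\le1/(2C_H)$. Let $F\in L^2(\Rbb^n;\Rbb^n)$ and $\lambda\in\{0,1\}$. If $f\in H_\Ge$ satisfies
$$
\int\nabla f\cdot\nabla\phi=\int F\cdot\nabla\phi+\lambda\,\ell(\phi)\quad\mbox{for all }\phi\in H_\Ge,
$$
then $\|\psi^k\nabla f\|\le3\|\psi^kF\|+2\lambda L$.
\end{prop}

It rests on a geometric lemma, which we prove afterwards. The lemma also shows that every $k$ is admissible if $\eta$ is small enough.

\begin{lem}\label{geom}
We have $|\nabla\delta|\le\omega(\delta)$ a.e.\ in $\Omega_\Ge$, and $\omega(s)\to0$ as $s\to0$. Moreover $\omega(s)\le Cs^{\gamma/(1+\gamma)}$ for $C^{1,\gamma}$ boundaries, and $\omega(s)\le Cs^{1-1/p}$ for a convex contact of order $p$.
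\end{lem}

\noindent{\sl Proof of Proposition \ref{weighted}}. Since $\Ge>0$, the weight $\psi$ is bounded and Lipschitz, and it equals $1$ outside $B_R$. So $G=\psi^kf$ and $\phi=\psi^{2k}f$ belong to $H_\Ge$, and $\ell(\phi)=\ell(G)$. The field $\Bb=k\nabla\psi/\psi$ vanishes a.e.\ where $\delta\ge\eta$. By Lemma \ref{geom}, $|\Bb|\le k\,\omega(\eta)/d_1$ a.e.\ in $\Omega_\Ge$. Thus \eqref{hardy} gives $\|G\Bb\|\le\frac12\|\nabla G\|$. Since
$$
\psi^k\nabla f=\nabla G-G\Bb,\qquad\psi^{-k}\nabla\phi=\nabla G+G\Bb,
$$
the equation yields
$$
\tfrac34\|\nabla G\|^2\le\|\nabla G\|^2-\|G\Bb\|^2\le\big(\tfrac32\|\psi^kF\|+\lambda L\big)\|\nabla G\| .
$$
The conclusion follows from $\|\psi^k\nabla f\|\le\frac32\|\nabla G\|$. \qed

\medskip
\noindent{\sl Proof of Lemma \ref{geom}}. For a.e.\ $x\in\Omega_\Ge$ we have $\nabla d_j(x)=\nu(P_j)$, where $P_j$ is the point of $K_j$ nearest to $x$. As $|P_1-P_2|\le\delta(x)$, the first assertion follows.

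There is a nondecreasing function $\varrho$ with $\varrho(0+)=0$ and the following property: if $P\in\p D_j$, $|x-P|$ is small and $(x-P)\cdot\nu(P)<-|x-P|\varrho(|x-P|)$, then $x\in D_j$. In the $C^{1,\gamma}$ case $\varrho(t)=Ct^\gamma$. Let $P_1,P_2$ be as in \eqref{omega}, and suppose that $\xi=\nu(P_1)+\nu(P_2)\neq0$. For small $t\ge s$ put $x=P_1-t\xi/|\xi|$. Since $\xi\cdot\nu(P_j)=|\xi|^2/2$,
$$
|x-P_j|\le2t,\qquad(x-P_j)\cdot\nu(P_j)\le s-t|\xi|/2,\qquad j=1,2 .
$$
The point $x$ cannot lie in both domains, so $|\xi|\le2s/t+4\varrho(2t)$. Take $t=\sqrt s$ in general, and $t=s^{1/(1+\gamma)}$ in the $C^{1,\gamma}$ case.

Finally consider a convex contact of order $p$. If $s$ is small, then $P_1$ and $P_2$ are near the origin, at heights $y_1$ and $y_2$, say. Comparing their first coordinates gives $s\ge c(|y_1|^p+|y_2|^p)$. By convexity $|x_j'(y)|\le|x_j(2y)|/|y|\le C|y|^{p-1}$. Hence $|\xi|\le Cs^{1-1/p}$. \qed

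\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}\label{sec:proof}

\noindent{\sl Proof of Theorem \ref{main}}. We first differentiate at a fixed $\Ge\in(0,\Ge_0)$. Let $\Bg=\nabla\chi_\Ge$ and
$$
\Phi_t(x)=x+t\chi_\Ge(x)\Be .
$$
For small $|t|$, depending on $\Ge$, this is a bi-Lipschitz homeomorphism of $\Rbb^n$. It is the identity on $K_1$ and outside $B_R$, and it maps $K_2^\Ge$ onto $K_2^{\Ge+t}$. So composition with $\Phi_t$ maps $H_{\Ge+t}$ onto $H_\Ge$ and preserves $\ell$. Apply \eqref{weak} and \eqref{flux} at $\Ge+t$, the latter with $\chi=\chi_\Ge\circ\Phi_t^{-1}$. For $f(t)=f_{\Ge+t}\circ\Phi_t$ we obtain
\beq\label{pull}
\int A(t)\nabla f(t)\cdot\nabla\phi=\ell(\phi)\quad(\phi\in H_\Ge),\qquad\Ga_{\Ge+t}=\int A(t)\nabla f(t)\cdot\Bg ,
\eeq
where, with $J=\det D\Phi_t=1+t\,\Be\cdot\Bg$,
$$
A(t)=J\,(D\Phi_t)^{-1}(D\Phi_t)^{-T}=JI-t(\Be\Bg^T+\Bg\Be^T)+\frac{t^2|\Bg|^2}{J}\,\Be\Be^T .
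$$
Thus $A(t)=\sum_{i\ge0}A_it^i$ in $L^\infty$, with $A_0=I$ and
\beq\label{Ai}
A_1=(\Be\cdot\Bg)I-\Be\Bg^T-\Bg\Be^T,\qquad A_i=(-\Be\cdot\Bg)^{i-2}|\Bg|^2\,\Be\Be^T\quad(i\ge2).
\eeq
By the Neumann series, $f(t)=\sum_{j\ge0}f_{\Ge,j}t^j$ in $H_\Ge$ for small $|t|$, where $f_{\Ge,0}=f_\Ge$. Comparing coefficients in \eqref{pull} gives
\beq\label{rec}
\int\nabla f_{\Ge,j}\cdot\nabla\phi=-\sum_{i=1}^j\int A_i\nabla f_{\Ge,j-i}\cdot\nabla\phi\qquad(j\ge1,\ \phi\in H_\Ge),
\eeq
\beq\label{der}
\frac{\p_\Ge^N\Ga_\Ge}{N!}=\sum_{i=0}^N\int A_i\nabla f_{\Ge,N-i}\cdot\Bg .
\eeq

Next we bound these quantities uniformly in $\Ge$. Fix $N$, and choose $\eta\in(0,1]$ with $(N+1)\omega(\eta)\le1/(2C_H)$. Put $Q=M/\eta$. Since $1/\delta\le\psi/\eta$, \eqref{chi} and \eqref{Ai} give $|\Bg|\le Q\psi$ and $|A_i|\le3(Q\psi)^i$. We claim that
\beq\label{ind}
\|\psi^{N+1-j}\nabla f_{\Ge,j}\|\le2L(10Q)^j,\qquad0\le j\le N .
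\eeq
For $j=0$ this is Proposition \ref{weighted} with $F=0$ and $\lambda=1$. If it holds for all indices below $j$, the same proposition applied to \eqref{rec} gives
$$
\|\psi^{N+1-j}\nabla f_{\Ge,j}\|\le9\sum_{i=1}^jQ^i\|\psi^{N+1-(j-i)}\nabla f_{\Ge,j-i}\|\le2L(10Q)^j\cdot9\sum_{i\ge1}10^{-i}.
$$
This proves the claim. Since $\Bg$ is supported in $B_R$, it follows from \eqref{der} and \eqref{ind} that
\beq\label{bound}
\frac{|\p_\Ge^N\Ga_\Ge|}{N!}\le3|B_R|^{1/2}\sum_{i=0}^NQ^{i+1}\|\psi^{i+1}\nabla f_{\Ge,N-i}\|\le L|B_R|^{1/2}\Big(\frac{10M}{\eta}\Big)^{N+1}.
\eeq
So every derivative is bounded on $(0,\Ge_0)$, and $\Ga_\Ge$ has a $C^\infty$ extension to $[0,\Ge_0]$. If $\omega(s)\le Cs^\sigma$, we may take $\eta=c(N+1)^{-1/\sigma}$, and then \eqref{bound} gives \eqref{gevrey}. The stated values of $\sigma$ come from Lemma \ref{geom}.

It remains to identify the Taylor coefficients at $\Ge=0$. As $N$ is arbitrary in \eqref{ind},
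\beq\label{allk}
\|\nabla f_{\Ge,j}\|+\|\delta^{-k}\nabla f_{\Ge,j}\|_{L^2(B_{2R})}\le C_{j,k}\quad\mbox{for all }j,k\ge0 .
\eeq
On compact sets disjoint from $\Sigma$ we have $\nabla\chi_\Ge\to\nabla\chi_0$ boundedly and in measure, because $d_2$ is only translated. Suppose that $\nabla f_{\Ge,j}$ converges weakly in $L^2$ as $\Ge\to0$. By \eqref{chi} and \eqref{allk}, its product with any polynomial in $\nabla\chi_\Ge$ is bounded in $L^2(B_R)$. Testing with functions supported away from $\Sigma$, we see that this product converges weakly in $L^2(B_R)$ to the product of the limits.

Now use induction on $j$. Any weak limit of $f_{\Ge,j}$ lies in $H_0$. A function $\phi\in H_0$ vanishing near $K_1\cup K_2^0$ belongs to $H_\Ge$ for small $\Ge$, and such functions are dense. Hence the limit solves \eqref{weak} if $j=0$, or \eqref{rec} if $j\ge1$, with $\Ge=0$ and $\Bg=\nabla\chi_0$. This determines the limit, so the whole family converges. We may therefore pass to the limit in \eqref{der}: {\it the coefficient $a_N$ is the right side of \eqref{der} at $\Ge=0$.} In particular
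\beq\label{a0weak}
a_0=\int\nabla u_0\cdot\nabla\chi_0\,dx ,
\eeq
which is the weak form of \eqref{a0}. We check below that the two agree for $C^{1,\gamma}$ boundaries. \qed

\medskip
\noindent{\sl Proof of Corollary \ref{cor}}. Let $x\in\overline{\Omega_\Ge}\cap B_R$, and let $B$ be the ball with center $x$ and radius $c\delta(x)$, for a small fixed $c\le1/4$. Then $\delta\simeq\delta(x)$ on $B$, and $B$ meets at most one inclusion. The functions $r_\Ge$ and $v_\Ge$ are constant on that inclusion. The interior and boundary $C^{1,\gamma}$ estimates \cite[Section 8.11]{GT}, rescaled to $B$, give
$$
|\nabla r_\Ge(x)|\le C\delta(x)^{-n/2}\|\nabla r_\Ge\|_{L^2(B)},\qquad|\nabla v_\Ge(x)|\le C/\delta(x).
$$
With \eqref{allk} and \eqref{qv} we conclude that, for every $k$,
\beq\label{point}
|\nabla r_\Ge|\le C_k\delta^k,\qquad|\nabla v_\Ge|+|\nabla q_\Ge|\le C/\delta .
\eeq
Now \eqref{grad} follows from \eqref{decom} and \eqref{expansion}. The same local estimates show that $\nabla r_\Ge\to\nabla u_0$ locally uniformly away from $\Sigma$, up to the boundary (near $D_2$, after translating back). By \eqref{point}, $\Ga_\Ge=\int_{\p D_1}\p_\nu r_\Ge\,ds$ then converges to the integral \eqref{a0}.

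To prove \eqref{a1}, let $\Ge>0$ and take $\phi=\chi_\Ge-v_\Ge$ in \eqref{rec} with $j=1$. Since $\nabla f_{\Ge,1}$ is orthogonal to $\nabla v_\Ge$, formula \eqref{der} becomes
$$
\p_\Ge\Ga_\Ge=\int A_1\nabla r_\Ge\cdot\nabla v_\Ge=\int_{\Omega_\Ge}X\cdot\nabla\chi_\Ge ,
$$
where
$$
X=(\nabla r_\Ge\cdot\nabla v_\Ge)\Be-(\Be\cdot\nabla r_\Ge)\nabla v_\Ge-(\Be\cdot\nabla v_\Ge)\nabla r_\Ge .
$$
The field $X$ is divergence free in $\Omega_\Ge$, and both gradients are normal to $\p D_2$. Hence
$$
\p_\Ge\Ga_\Ge=-\int_{\p D_2}X\cdot\nu\,ds=\int_{\p D_2}(\Be\cdot\nu)\,\p_\nu r_\Ge\,\p_\nu v_\Ge\,ds .
$$
The integrand is uniformly bounded by \eqref{point}. If $\Sigma$ is finite, it is polar, so $v_0$ is unique. By compactness $v_\Ge\to v_0$ locally in $C^1$ away from $\Sigma$, up to the boundary. Dominated convergence gives \eqref{a1}. \qed

\section{Planar inclusions with rough boundaries}\label{sec:rough}

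We prove Theorem \ref{rough}, working on the Riemann sphere $\widehat{\mathbb C}$. Formula \eqref{recip} needs no regularity if $H_\Ge$ is defined as the closure of the functions vanishing near the inclusions. The function $v_\Ge$ is continuous on $\widehat{\mathbb C}$, equals $0$ on $K_1$ and $1$ on $K_2$, and is harmonic elsewhere. By \eqref{recip} and the maximum principle, it suffices to show that
\beq\label{goal}
|v_\Ge(z_0)-v_{\Ge'}(z_0)|\le C\sqrt\tau\quad\mbox{if }|z_0|=R\mbox{ and }|\Ge-\Ge'|\le\tau .
\eeq
We may assume that $\tau$ is small.

We use the following classical facts.
\begin{itemize}
\item[(B1)] (Beurling; see \cite[Section III.9]{GM}.) Let $E$ be a continuum joining $P$ to $\p B(P,\rho)$. If $w$ is harmonic in $B(P,\rho)\setminus E$, $0\le w\le1$, and $w$ vanishes on $E$, then $w(z)\le C(|z-P|/\rho)^{1/2}$.
\item[(B2)] For $P\in K_j$, the harmonic measure at $z_0$ of $\overline{B(P,\rho)}$ in the complement of $K_j\cup\overline{B(P,\rho)}$ is at most $C\sqrt\rho$. Here $C$ depends on $R$ and a lower bound for ${\rm diam}\,K_j$. This follows from (B1) by inversion at $P$.
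\item[(B3)] (FitzGerald, Rodin and Warschawski \cite{FRW}.) A continuum $E$ in the unit disk $\mathbb D$ has harmonic measure at least $c\,{\rm diam}\,E$ at the origin, relative to $\mathbb D\setminus E$. The constant $c>0$ is absolute.
\end{itemize}

Write $v=v_\Ge$, $\tilde v=v_{\Ge'}$, $K=K_1\cup K_2^\Ge$ and $a=(\Ge'-\Ge)\Be$. The domain $\widehat{\mathbb C}\setminus K$ is conformally an annulus. So it has a holomorphic covering map $F$, defined on the strip
$$
S=\{\zeta=s+it:\ 0<s<1\},
$$
with $v(F(\zeta))=s$. Normalize it by $F(s_0)=z_0$, where $s_0=v(z_0)$, and put $\mu=\sin\pi s_0$. The following lemma is proved at the end of the section.

\begin{lem}\label{lift}
Let $\zeta=s+it\in S$. Suppose that a line segment of length $\rho$ starts at $F(\zeta)$ and meets $K$ only at its other endpoint $P$. Suppose also that either $P\in K_1$ and $s\ge1/8$, or $P\in K_2^\Ge$ and $s\le7/8$. Then $\mu e^{-\pi|t|}\le C_0\sqrt\rho$.
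\end{lem}

Assume first that
\beq\label{mularge}
\mu\ge2C_0e^{2\pi}\sqrt\tau ,
\eeq
and define $T\ge2$ by $\mu e^{-\pi T}=2C_0\sqrt\tau$. For $|t|\le T$, every segment as in the lemma has length at least $4\tau$. Consider
$$
V_1(\zeta)=\tilde v(F(\zeta)),\qquad V_2(\zeta)=\tilde v(F(\zeta)+a).
$$

We claim that $V_1$ is harmonic for $s<7/8$, $|t|<T$. Otherwise $F(\zeta)\in K_2^\Ge+a$ at some such point. The segment from $F(\zeta)$ to $F(\zeta)-a$ then ends in $K_2^\Ge$, and it avoids $K_1$ by \eqref{sep}. Its length is at most $\tau$, so its part up to the first point of $K_2^\Ge$ contradicts the lemma. Similarly $V_2$ is harmonic for $s>1/8$, $|t|<T$. Indeed, if $F(\zeta)+a\in K_1$, then the segment from $F(\zeta)$ to this point avoids $K_2^\Ge$ by \eqref{sep}. Also, $V_1\to0$ as $s\to0$ and $V_2\to1$ as $s\to1$, uniformly in $t$.

For $1/8\le s\le7/8$ and $|t|\le T$, the lemma gives
$$
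d:={\rm dist}(F(\zeta),K)\ge C_0^{-2}\mu^2e^{-2\pi|t|}\ge4\tau .
$$
So $\tilde v$ is harmonic, with values in $[0,1]$, in the disk of radius $3d/4$ about $F(\zeta)$. Hence $|V_2-V_1|\le C\tau/d\le C\tau\mu^{-2}e^{2\pi|t|}$. (If $F(\zeta)=\infty$, the difference is zero.) By interior estimates, $\nabla(V_2-V_1)$ obeys the same final bound for $1/4\le s\le3/4$ and $|t|\le T-1$.

Let $\phi(s)\in[0,1]$ be smooth, equal to $0$ for $s\le1/4$ and to $1$ for $s\ge3/4$. On the rectangle $0<s<1$, $|t|<T-1$, put
$$
W=(1-\phi)V_1+\phi V_2-s .
$$
Then $|W|\le1$, and $W$ vanishes on the sides $s=0$ and $s=1$. Moreover $\Delta W$ is supported in $1/4\le s\le3/4$, and $|\Delta W|\le C\tau\mu^{-2}e^{2\pi|t|}$.

By separation of variables and the inequality $|\sin k\pi s_0|\le k\mu$, the two remaining sides have harmonic measure at most $C\mu e^{-\pi T}$ at $s_0$. The Green function of the rectangle with pole $s_0$ is bounded by that of the strip, which is
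$$
\frac1{4\pi}\log\Big(1+\frac{2\mu\sin\pi s}{\cosh\pi t-\cos\pi(s-s_0)}\Big).
$$
The integral of this function over $[\frac14,\frac34]\times[k,k+1]$ is at most $C\mu e^{-\pi|k|}$ for each integer $k$. Green's representation therefore gives
$$
|W(s_0)|\le C\mu e^{-\pi T}+C\tau\mu^{-1}\sum_{|k|\le T}e^{\pi|k|}\le C\big(\mu e^{-\pi T}+\tau\mu^{-1}e^{\pi T}\big)\le C\sqrt\tau .
$$
Since $z_0$ is far from the inclusions, $W(s_0)=\tilde v(z_0)-v(z_0)+O(\tau)$. This proves \eqref{goal} under the assumption \eqref{mularge}.

In general, if \eqref{mularge} holds for some value $\Ge''$ between $\Ge$ and $\Ge'$, we compare both $\Ge$ and $\Ge'$ with $\Ge''$. If it holds for no such value, then $v_{\Ge''}(z_0)$ stays within $C\sqrt\tau$ of $\{0,1\}$. It is continuous in $\Ge''$, by (B1) and the maximum principle. So it stays near the same one of these two numbers, and \eqref{goal} follows again. Theorem \ref{rough} is proved. \qed

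\medskip
\noindent{\sl Proof of Lemma \ref{lift}}. Lift the segment, without its endpoint $P$, to a curve in $S$ starting at $\zeta$. The real part of the lift tends to $0$ if $P\in K_1$, and to $1$ if $P\in K_2^\Ge$. So the lift contains an arc $\Gamma$ from $\zeta$ to a point $\zeta'$ with $|\zeta-\zeta'|=1/10$. The function
$$
\varphi(\zeta)=\frac{e^{i\pi\zeta}-e^{i\pi s_0}}{e^{i\pi\zeta}-e^{-i\pi s_0}}
$$
maps $S$ conformally onto $\mathbb D$, with $\varphi(s_0)=0$, and
$$
|\varphi(\zeta)-\varphi(\zeta')|\ge\frac{2\mu\,|e^{i\pi\zeta}-e^{i\pi\zeta'}|}{(1+|e^{i\pi\zeta}|)(1+|e^{i\pi\zeta'}|)}\ge c\mu e^{-\pi|t|}.
$$
Let $U$ be the harmonic measure in (B2), extended by $1$ to the disk $\overline{B(P,\rho)}$. Then $U\circ F\circ\varphi^{-1}$ is nonnegative and superharmonic in $\mathbb D$, and equals $1$ on $\varphi(\Gamma)$. By (B3) and (B2),
$$
c\mu e^{-\pi|t|}\le U(z_0)\le C\sqrt\rho .
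$$
This completes the proof. \qed

\section{Optimality of the estimates}\label{sec:sharp}

In this section $h(x,y)=x$, and we prove Theorem \ref{sharp}.

\medskip
\noindent{\sl Proof of (i)}. Put the origin midway between the disks, and let $\cosh\xi=1+\Ge/2$. Then
$$
v_\Ge(z)=\frac12+\frac1{2\xi}\log\frac{|z+\sinh\xi|}{|z-\sinh\xi|}.
$$
By \eqref{recip}, $\Ga_\Ge=-2\pi\xi^{-1}\sinh\xi$. Since $\xi^2=\Ge+O(\Ge^2)$, the assertion follows. \qed

\medskip
In the other two examples we arrange that both inclusions lie in the closed unit disk centered at $z_*=-3/4$, and that $\p D_1$ contains the arc $\{z_*+e^{it}:\cos t\le1/2\}$. Let $w\ge0$ be harmonic outside this disk, including at $\infty$, continuous up to the circle, and zero on the arc. A Fourier expansion gives $\Lambda(w)=-2\int_0^{2\pi}w(z_*+e^{it})\cos t\,dt$. Hence
\beq\label{moment}
2\pi\,w(\infty)\le-\Lambda(w)\le4\pi\,w(\infty).
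\eeq

\noindent{\sl Proof of (ii)}. Start with convex domains as above, on opposite sides of $\{x=0\}$, whose boundaries are smooth away from the origin and are given near it by $x=\mp|y|^p$. Fix a nonnegative $\varphi\in C_c^\infty((1,2))$ with $\varphi(3/2)=1$, and let $y_j=2^{-j}$. For a sequence $b=(b_j)_{j\ge j_0}$ of zeros and ones, define $D_1^b$ by replacing the boundary of $D_1$ near the origin with
$$
x=-|y|^p-\sum_{j\ge j_0}b_je^{-j^2}\varphi(y/y_j).
$$
If $j_0$ is large, all these domains are convex and have the stated regularity and order of contact. Denote the corresponding quantities by $\Ga_\Ge^b$ and $v_\Ge^b$.

The sequences $b$ form a compact metric space in the product topology. For an integer $k>1/\Ge_0$ put $s=1/\sigma-1/k$. Let $X_k$ be the set of $b$ such that
$$
|\p_\Ge^N\Ga_\Ge^b|\le k^{N+1}(N!)^{1+s}\quad\mbox{for all }N\ge0,\ 0<\Ge<1/k .
$$
For fixed $\Ge>0$, $\Ga_\Ge^b$ is continuous in $b$, by \eqref{recip}, (B1) and the maximum principle. So $X_k$ is closed, by the Arzel\`a--Ascoli theorem. Any $b$ outside all the $X_k$ proves (ii). By Baire's theorem, it suffices to show that each $X_k$ has empty interior.

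Suppose that $X_k$ has interior points. Then it contains a finitely supported $b$ together with, for every large $j$, the sequence $b'$ obtained by changing $b_j$ from $0$ to $1$. Put
$$
w=v_\Ge^{b'}-v_\Ge^b,\qquad\beta(\Ge)=\Ga_\Ge^{b'}-\Ga_\Ge^b=\Lambda(w).
$$
Since $D_1^{b'}\subset D_1^b$, the function $w$ is harmonic outside the closures of $D_1^b$ and $D_2$, and $0\le w\le1$. It vanishes on the boundary except on the part of $\p D_1^b$ in the gap with $y_j<y<2y_j$. By \eqref{moment}, $|\beta(\Ge)|\simeq w(\infty)$. We show that, with constants independent of $j$,
\begin{align}
|\beta(\Ge)|&\le C\exp(-cy_j^{1-p})&&\mbox{for }0<\Ge\le y_j^p,\label{up}\\
|\beta(\Ge)|&\ge\exp\big(-C(j^2+\Ge^{-\sigma})\big)&&\mbox{for }y_j^p\le\Ge<1/k.\label{low}
\end{align}

If $\Ge\le y_j^p$, the two portions $2y_j<\pm y<4y_j$ of the gap lie in a strip $|x|<l$ with $l=Cy_j^p$, and $w$ vanishes on their walls. Comparison with a multiple of $\cos(x/l)\cosh((y\mp3y_j)/l)$ gives $w\le C\exp(-y_j/l)$ on the cross sections $y=\pm3y_j$. The maximum principle in the region outside these cross sections yields \eqref{up}.

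For \eqref{low}, let $z_j$ be the point of $\p D_1^b$ in the gap at height $3y_j/2$, and put $\rho=e^{-j^2}$. The disk $B(z_j,\rho/2)$ meets neither $D_1^{b'}$ nor $D_2$. Join $z_j+\rho/4$ to infinity by going horizontally to the middle of the gap and then along its midline. This gives a Harnack chain outside $D_1^b\cup D_2$ with at most
$$
C\Big(j^2+\int_0^1\frac{dy}{\Ge+y^p}\Big)\le C(j^2+\Ge^{-\sigma})=:m_j
$$
disks. We have $v_\Ge^{b'}(\infty)\ge c$, by comparison with the harmonic measure of a disk inside $D_2$. So Harnack's inequality gives $v_\Ge^{b'}\ge e^{-Cm_j}$ on $B(z_j,\rho/3)$. On the arc $\p D_1^b\cap B(z_j,\rho/3)$ we have $w=v_\Ge^{b'}$, and this arc has harmonic measure at least $c$ at $z_j+\rho/4$. A second use of the chain gives $w(\infty)\ge e^{-C'm_j}$, which is \eqref{low}.

Now let $N=j^3$ and $\Ge_j=1/(3kN^s)$. For large $j$ we have $y_j^p\le\Ge_j<1/k$. Interpolate $\beta$ by a polynomial of degree less than $N$ at the nodes $iy_j^p/N$, $1\le i\le N$. Lagrange's formula with remainder, the definition of $X_k$ and \eqref{up} give, for large $j$,
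$$
|\beta(\Ge_j)|\le2k^{N+1}(N!)^s\Ge_j^N+CN\,(N2^{jp})^N\exp(-c\,2^{j(p-1)})\le C\exp(-j^3).
$$
On the other hand, \eqref{low} gives $|\beta(\Ge_j)|\ge\exp(-C(j^2+j^{3s\sigma}))$. Since $s\sigma<1$, these bounds are incompatible for large $j$. \qed

\medskip
\noindent{\sl Proof of (iii)}. If $\theta<2\pi$, let $\kappa=(2\pi-\theta)/3$ and take, near the origin,
$$
K_2^0=\{0\le\arg z\le\kappa\},\qquad K_1=\{2\kappa\le\arg z\le3\kappa\}.
$$
If $\theta=2\pi$, take instead
$$
K_2^0=\{x\ge0,\ 0\le y\le x^2\},\qquad K_1=\{x\ge0,\ 2x^2\le y\le3x^2\}.
$$
Complete these sets to closed Jordan domains which are smooth and disjoint away from the origin and are placed as required for \eqref{moment}. If $\theta<5\pi/4$, then $\pi/4<\kappa<\pi/3$, and this can be done on opposite sides of $\{x=0\}$. In a fixed neighborhood of the origin we have $K_2^\Ge\subset K_2^0\cap\{x\ge\Ge\}$. Hence \eqref{sep} holds for small $\Ge_0$.

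Let $v_0$ be the bounded harmonic function in $\Omega_0$ with the values $0$ on $K_1\setminus\{0\}$ and $1$ on $K_2^0\setminus\{0\}$. By (B1) and a normal families argument, $v_\Ge\to v_0$. So $\Ga_0=\Lambda(v_0)$.

Outside $K_1\cup K_2^0\cup K_2^\Ge$ write $v_0-v_\Ge=w^+-w^-$, where $w^\pm$ are the bounded harmonic extensions of the positive and negative parts of the boundary values. Both vanish on $\p D_1\setminus\{0\}$. Negative boundary values occur only on $K_2^\Ge\setminus K_2^0$. This set stays away from the origin and lies within $\Ge$ of the smooth part of $\p D_2^0$, where $v_0$ is Lipschitz. Hence $w^-\le C\Ge$.

By (B1), $v_\Ge(z)\le C(|z|/\Ge)^{1/2}$ for $|z|<\Ge$. So $w^+\ge1/2$ on the segment $I=(0,c\Ge]$ of $\p D_2^0$. Enlarge $K_2^0$ away from the origin to a fixed closed Jordan domain which contains all the $K_2^\Ge$ and meets $K_1$ only at the origin. Let $O$ be the complement in $\widehat{\mathbb C}$ of its union with $K_1$. Then $O$ is simply connected, and $I$ lies on one side of a corner of $O$ with smooth sides and opening $\theta$.

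At such a corner, for $0<\theta\le2\pi$, a conformal map $g:\mathbb D\to O$ satisfies $|g(\zeta)-g(\zeta_0)|\simeq|\zeta-\zeta_0|^{\theta/\pi}$ near the corresponding point $\zeta_0\in\p\mathbb D$ \cite[Theorem 3.9]{Po}. Thus $I$ has harmonic measure at least $c\Ge^{\pi/\theta}$ at $\infty$ relative to $O$. The maximum principle gives $w^+(\infty)\ge c\Ge^{\pi/\theta}$. By \eqref{moment},
$$
|\Ga_\Ge-\Ga_0|\ge2\pi w^+(\infty)-4\pi w^-(\infty)\ge c\Ge^{\pi/\theta}-C\Ge .
$$
Since $\theta>\pi$, the proof is complete. \qed

\end{document}
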